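\documentclass[secnumarabic,amssymb,amsmath,aps,pre]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{The weakest leader able to convince a networked society}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the social impact model on several types of networks suggest that the strength a single leader needs to convince a society is linear in the opposing external influence $H$, with a slope set by the topology. The present work asks how small this strength can be when the network and the leader's position are chosen freely. Influence decreases with network distance as $d^{-\alpha}$. We prove that for large $H$ the least rescaled strength that wins a fraction $q$ of the agents is asymptotically $2^{-\alpha}q^2H$, at any social temperature. For small $H$ the linear law fails, and the least strength is $\exp[-\Theta(1/H)]$. We construct trees on which so weak a leader wins, and show that no network improves on them by more than a constant factor in the exponent. This holds for random individual strengths without noise, and for equal strengths throughout the ordered phase. Thresholds for random, scale-free and lattice networks are also derived.
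\end{abstract}

\maketitle

\section{Modeling the influence of a leader in agent based societies}

Agent based models show how simple rules of persuasion produce collective changes of opinion. A basic question for such models is how strong one individual must be to reverse the opinion of everybody else. It can be posed precisely within the social impact model of Nowak, Szamrej and Latan\'e \cite{nowak}, which Kacperski, Ho{\l}yst and Schweitzer \cite{kh,hks} studied in the presence of a leader. Their mean field calculations for agents on a disc describe a cluster of followers, which gives way abruptly to unanimity as the leader's strength or the noise grows.

We use the network version of the model, due to Sobkowicz \cite{sob}. Its ingredients are the following:
\begin{itemize}
\item Agents occupy the nodes of a network and hold one of two opinions.
\item Every agent acts on every other, in proportion to its own strength and to a negative power of the number of links between them. Agents also support their own current opinion.
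\item One agent, the leader, has a fixed opinion and a strength proportional to the size of the society.
\item A uniform external influence opposes the leader.
\item All opinions are updated together, with noise measured by a social temperature.
\end{itemize}

The main finding of \cite{sob}, from simulations of 4096 agents, is that the society turns to the leader near the rescaled strength
\begin{equation}\label{linear}
s^*=K(H+C),
\end{equation}
where $H$ is the magnitude of the external influence. The constant $C$ depends on the temperature and the starting opinions. The slope $K$ is close to 1 on most networks and smaller for a leader at the hub of a scale-free network. A ring requires a much stronger leader.

Later studies have added leaders who distribute their resources \cite{sob2}, periodic driving by the leader or the media \cite{ba}, and social power in scale-free networks \cite{mt}. On the rigorous side, Jacquier \cite{jac} has estimated exit times from the metastable state of an Ising model with distance dependent couplings on random regular graphs. Each of these works treats particular networks. Results valid for all graphs exist in the theory of contagion and dynamic monopolies \cite{morris,berger,zeh}; Berger, for example, showed that a bounded coalition can take over arbitrarily large graphs under majority rule. There, however, the interaction is between neighbours and the resource is the number of initial supporters. We know of no bound on the leader's strength in the social impact model that holds for all networks.

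\section{Leaders in networked societies}

\subsection{Networks considered}

Our main result concerns all connected networks. The following families serve as examples.

The random network (\textbf{RAND}) is the giant component of an Erd\H{o}s--R\'enyi graph with fixed mean degree $c>1$. The scale-free Albert--Barab\'asi network (\textbf{AB}) is taken in the form defined by Bollob\'as and Riordan \cite{br}, with at least two links per new node. The nearest neighbour ring (\textbf{NN}) and the periodic lattices of dimension $D$ have a fixed number of neighbours per node. We count the ring as $D=1$.

The extreme cases will be trees which we call \textbf{brooms}. A broom with $N$ agents besides the leader is specified by fractions $p_1,\dots,p_n$ adding up to one and integers $\rho_1,\dots,\rho_n\ge2$. For each class $k$ we attach $\lfloor\sqrt N\rfloor$ paths of length $\rho_k-1$ to the leader, and share $p_kN-O(\sqrt N)$ leaves evenly among their ends. Almost all agents are leaves. A leaf of class $k$ lies at distance $\rho_k$ from the leader, and almost all pairs from classes $k,l$ lie at distance $\rho_k+\rho_l$. Only ratios of distances will matter, so the $\rho_k$ may be given as positive rationals.

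\subsection{From particular networks to all networks}

Equation~(\ref{linear}) leaves open how much a favourable topology can give to the leader. The leader might convince a small group, which convinces a larger one, and so on. The triangle inequality limits this process. If many agents are close to a small group, they are also close to each other, and so reinforce their old opinion. Our aim is to find the outcome of this competition.

\section{Details of the model}

The network has a leader $L$, with opinion $+1$, and $N$ ordinary agents with opinions $\sigma_i=\pm1$. Sums run over ordinary agents. For a fixed $\alpha>0$ the immediacies are $m_{ij}=d_{ij}^{-\alpha}$, where $d_{ij}$ is the network distance, and $m_{ii}=2$. We put
\begin{equation}
\bar m=\frac1{N^2}\sum_{i\ne j}m_{ij},\qquad W_{ij}=\frac{m_{ij}}{\bar m},\qquad g_i=\frac{m_{iL}}{\bar m}.
\end{equation}
The strengths $w_i$ of ordinary agents are independent and identically distributed in $[0,2]$, with mean 1, and independent of the network. This includes the uniform distribution used in \cite{sob} and the case of \emph{equal strengths}, $w_i\equiv1$. With $\mu_i=w_i/N$, the rescaled impact on agent $i$ is
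\begin{equation}
I_i=s\,g_i-H+\sum_j\mu_jW_{ij}\sigma_j .
\end{equation}
In the notation of \cite{sob}, $s=s_L^R$ and $H=-h^R>0$, and our temperature is $T=T^R$. The unscaled strength of the leader is $sN$ times that of an average agent.

At each step $\sigma_i$ becomes $+1$ with probability $[1+\tanh(I_i/T)]/2$. Equivalently, it becomes $+1$ when $I_i+\xi_i\ge0$, where the $\xi_i$ are fresh independent logistic variables whose positive parts have mean $(T/2)\ln2$. At $T=0$ we set $\xi_i=0$. Two copies of the society run with the same noise preserve the order of their configurations, so the dynamics is monotone.

Unless stated otherwise, all ordinary agents start at $-1$. Let $f(t)$ be the fraction of supporters. Fix a target $q\in(1/2,1)$ and write $\delta=2q-1$. The leader \emph{wins} on a sequence of networks with $N\to\infty$ if $P(f(t_N)\ge q)\to1$ for some times $t_N$. The quantity we study is
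\begin{equation}
\kappa(H)=\inf\{s:\ \text{a leader of strength $s$ wins on some sequence of networks}\}.
\end{equation}

We need two preliminary facts. Let $W^\circ_{ij}=W_{ij}$ for $i\ne j$ and $W^\circ_{ii}=2^{-\alpha}g_i$. The triangle inequality gives, for all $i,j$,
\begin{equation}\label{tri}
W^\circ_{ij}\ge\frac{(d_{iL}+d_{jL})^{-\alpha}}{\bar m}\ge2^{-\alpha}\min(g_i,g_j).
\end{equation}

\begin{lemma}\label{norm}
Uniformly over connected networks, in probability as $N\to\infty$,
\[
Z:=\sum_{i,j}\mu_i\mu_jW^\circ_{ij}\to1,\qquad
\frac1{N^2}\sum_{i,j}W^\circ_{ij}\to1,\qquad
\frac1N\sum_{i,j}\mu_jW_{ij}\le2+o(1).
\]
\end{lemma}

\begin{proof}
Put $S=N^2\bar m$, and let the leader have $n_L$ neighbours. A breadth-first tree from $L$ has $N-n_L$ links between ordinary agents, none joining two neighbours of $L$. Hence $S\ge2(N-n_L)+2^{-\alpha}n_L(n_L-1)\ge2N-O(1)$.

For any node $v$, including $L$, let $r_v=\sum_{j\ne v}m_{vj}$. For distinct $j,k\neq v$ we have $m_{jk}\ge2^{-\alpha}m_{vj}m_{vk}$. Thus $r_v^2\le2^\alpha S+r_v$, and $r_v=O(\sqrt S)$.

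The sums $\sum_{j\ne k}w_jw_km_{jk}$ and $\sum_{j\ne k}w_km_{jk}$ have mean $S$, and change by at most $8r_i$ when $w_i$ changes. By the Efron--Stein inequality their variances are $O(\sum_ir_i^2)=O(S^{3/2})$. So the off-diagonal part of each of the three quantities tends to 1. The diagonal adds $O(r_L/S)=o(1)$ to the first two, and $(2N/S)\sum_i\mu_i\le1+o(1)$ to the third.
\end{proof}

We say that a sequence of networks has a \emph{class structure} if the agents fall into finitely many classes, of limiting fractions $p_k>0$, with constants $W_{kl}$ and $g_k$ such that
\[
\frac1{N^2}\sum_{i,j}|W_{ij}-W_{k(i)k(j)}|\to0,\qquad
g_i-g_{k(i)}\to0\ \text{ for all but $o(N)$ agents}.
\]
Here $k(i)$ is the class of $i$. Brooms have a class structure, with $W_{kl}$ and $g_k$ equal to $(\rho_k+\rho_l)^{-\alpha}$ and $\rho_k^{-\alpha}$ divided by $\sum_{k,l}p_kp_l(\rho_k+\rho_l)^{-\alpha}$. Let $X_k$ be the average of $w_i\sigma_i$ over class $k$. We condition on the strengths, which average to $1+o(1)$ in each class with probability tending to one.

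\begin{lemma}\label{lln}
Assume a class structure and fix $\epsilon>0$. There is $c>0$ such that for large $N$, from any configuration, with probability at least $1-e^{-cN}$, both the new $X_k$ and the new mean opinion of class $k$ are within $\epsilon$ of
\[
\tanh(J_k/T),\qquad J_k=sg_k-H+\sum_lp_lW_{kl}X_l .
\]
At $T=0$ this holds with $\sgn J_k$ for the classes with $|J_k|\ge\epsilon$.
\end{lemma}

\begin{proof}
We have $|I_i-J_{k(i)}|\le s|g_i-g_{k(i)}|+(2/N)\sum_j|W_{ij}-W_{k(i)k(j)}|+o(1)$. This bound does not depend on the configuration, and tends to zero for all but $o(N)$ agents. The new opinions are conditionally independent, so Hoeffding's inequality applies.
\end{proof}

\section{Results}

For $0<T<1$ let $x^*(T)$ be the positive solution of $x=\tanh(x/T)$. Let $\Lambda=5/4$ if $\alpha=1$, and $\Lambda=2\alpha+3/2$ otherwise.

\begin{theorem}
\begin{itemize}
\item[(a)] For every $T\ge0$ we have $\kappa(H)\ge2^{-\alpha}(q^2H-4-T)$, and $\kappa(H)/H\to2^{-\alpha}q^2$ as $H\to\infty$.
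\item[(b)] If $T=0$, or if $T>0$ and the strengths are equal, then for every $H>0$
\begin{equation}\label{lower}
\kappa(H)\ge\frac{\delta^2H}{2^\alpha e^2}\exp\Big(-\frac{\Lambda}{2\delta H}\Big).
\end{equation}
\item[(c)] If $T=0$ and $H\le1/5$, then $\kappa(H)\le2\exp[-1/(2H)]$.
\item[(d)] If $0<T<1$, the strengths are equal and $\delta<x^*(T)$, then there is $c_0=c_0(\alpha,T,q)>0$ such that $\kappa(H)\le\exp(-c_0/H)$ for all small $H$.
\end{itemize}
For $s$ below the lower bound in (a) or (b), $\sup_tP(f(t)\ge q)\to0$ uniformly over all connected networks and all positions of the leader.
\end{theorem}

Thus $\ln(1/\kappa)$ is of exact order $1/H$ in the settings of (c) and (d). The latter includes the values $T=0.3$ and $q=0.99$ used in \cite{sob}. For $\alpha=1$ and $T=0$,
\begin{equation}\label{window}
\frac12\le\liminf_{H\to0}H\ln\frac1\kappa\le\limsup_{H\to0}H\ln\frac1\kappa\le\frac5{8\delta}.
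\end{equation}

We first describe the typical situation, for comparison. We then prove the theorem, which does not depend on that description, and finish with the ring and the lattices.

\subsection{The typical situation}

Suppose that there is a length $\ell=\ell_N$ with three properties:
\begin{itemize}
\item $d_{ij}/\ell\to1$ for all but $o(N^2)$ pairs;
\item the pairs with $d_{ij}\le\ell/2$, including $i=j$, form a fraction $o(\ell^{-\alpha})$;
\item $d_{iL}/\ell\to\lambda>0$ for all but $o(N)$ agents.
\end{itemize}
Then $\ell^\alpha m_{ij}\to1$ in the mean, and there is a single class with $W=1$ and $g=\lambda^{-\alpha}$. By Lemma~\ref{lln} the society follows the familiar mean field map $F(x)=\tanh[(x+b)/T]$, with $b=s\lambda^{-\alpha}-H$.

Let $0<T<1$ and $x_T=\sqrt{1-T}$. We have $F(x)>x$ exactly when $b>T\artanh x-x$. On $(-1,x_T]$ the right side has its maximum at $-x_T$, equal to
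\begin{equation}
C_T=\sqrt{1-T}-T\artanh\sqrt{1-T},
\end{equation}
and it is nonpositive on $[0,x_T]$. For $b>C_T$ the mean opinion therefore climbs from $-1$ to above $x_T$ in a bounded number of steps. For $b<C_T$ we have $F(-x_T)<-x_T$, and it stays below $-x_T$ for a time exponential in $N$. From a random start the sign of $b$ decides, and a favourable start is treated by symmetry.

This proves Equation~(\ref{linear}) with $K=\lambda^\alpha$, and with $C=C_T$, $0$, $-C_T$ for the hostile, random and favourable starts. The same holds at $T=0$ with $C_0=1$.

In the RAND network, the distance between two uniformly chosen nodes divided by $\ell=\ln N/\ln c$ tends to 1 in probability \cite{hof}. Counting paths shows that the expected fraction of pairs within $\ell/2$ is $O(N^{-1/2})$. So $K=1$ for a randomly placed leader.

For the AB network take $\ell=\ln N/\ln\ln N$. In determining its diameter, Bollob\'as and Riordan \cite{br} show that with high probability every node is within $(1/2+o(1))\ell$ of the oldest node. They also show that a given path is present with probability at most $\prod A/\sqrt{ij}$, where the product is over its links $ij$, nodes are numbered by order of arrival, and $A$ is constant. Summing over paths, the expected fraction of pairs within $(1-\epsilon)\ell$ is at most $N^{-\epsilon+o(1)}$. By the triangle inequality, only $o(N)$ nodes can then be within $(1/2-\epsilon)\ell$ of the oldest node. Hence $K=1$ for a random leader and $K=2^{-\alpha}$ for a leader at the oldest hub. Part (a) says that, as $q\to1$, no network has a smaller slope.

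\subsection{Strong external influence}

We prove (a). Let $A$ be the set of supporters at a time $t\ge1$. Each $i\in A$ satisfies $sg_i\ge H-E_i$, where
\[
E_i=\sum_j\mu_jW_{ij}+\max(\xi_i,0)\ge0 .
\]
Hence $s\min(g_i,g_j)\ge H-E_i-E_j$ for $i,j\in A$. Summing over these pairs and using (\ref{tri}) gives
\[
\frac{2^\alpha s}{N^2}\sum_{i,j}W^\circ_{ij}\ \ge\ f^2H-\frac2N\sum_iE_i .
\]
By Lemma~\ref{norm} and the law of large numbers, $2^\alpha s\ge f^2H-4-T\ln2-o(1)$ with probability tending to one, uniformly in $t$ and in the network. This is the lower bound.

For the converse, take a broom with two classes and $p_1=p\in(q,1)$. As $\rho_2/\rho_1\to\infty$ we have $g_1\to2^\alpha/p^2$, $W_{11}\to1/p^2$ and $W_{12}\to0$. By Lemma~\ref{lln} the leader wins in one step, for $\rho_2/\rho_1$ large enough, if
\[
2^\alpha s/p^2>H+1/p+T\artanh(2q/p-1).
\]
Letting $H\to\infty$ and then $p\to q$ completes the proof of (a).

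\subsection{Weak external influence: a bound for all networks}

The plan is to find a part of the society which receives too little from the leader and from the other agents to overcome $H$. For a set $B$ of ordinary agents define
\[
M=\sum_{i\in B}\mu_ig_i,\qquad
\Phi=\sum_{i\in B,\,j\notin B}\mu_i\mu_jW_{ij},\qquad
V=\sum_{j\notin B}\mu_j .
\]
The noiseless part of the next lemma is a version of the counting arguments used for contagion and dynamic monopolies \cite{morris,zeh}.

\begin{lemma}\label{cut}
Suppose that $sM+\Phi+HV\le\delta H-\eta$ for some $B$ and some $\eta>0$. If $T=0$ and $\sum_i\mu_i>1-\eta/H$, then $f(t)<q$ for all $t$. If $T>0$ and the strengths are equal, then $P(f(t)\ge q)\le e^{-2N\eta/T}$ for all $t$.
\end{lemma}

\begin{proof}
Let $T=0$. By monotonicity the set of supporters only grows. Let $A$ be this set at time $t$, and let $t_i$ be the time at which $i\in A$ joined it. Then
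\[
H\le sg_i+\sum_j\mu_jW_{ij}\sigma_j(t_i-1).
\]
Multiply by $\mu_i$ and sum over $A\cap B$. For $i,j\in A\cap B$ we have $\sigma_j(t_i-1)+\sigma_i(t_j-1)\le0$, because neither can precede the other in both directions. The terms with $j\in B\setminus A$ are nonpositive, and those with $j\notin B$ add up to at most $\Phi$. Hence $H\sum_{A\cap B}\mu_i\le sM+\Phi$, and so $\sum_A\mu_i\le\delta-\eta/H$. But $f\ge q$ would give $\sum_A\mu_i\ge\sum_i\mu_i-2(1-q)>\delta-\eta/H$.

Let $T>0$ and $w_i\equiv1$. We use the standard reversible measure of synchronous dynamics \cite{per,dlr}. On pairs of configurations let $\pi\propto\exp(N\mathcal E/T)$, where
\begin{equation}\label{pair}
\mathcal E(\sigma,\tau)=\frac1{N^2}\sum_{i,j}W_{ij}\sigma_i\tau_j+\frac1N\sum_i(sg_i-H)(\sigma_i+\tau_i).
\end{equation}
This measure is symmetric, and the law of $\tau$ given $\sigma$ is one step of the dynamics. Its marginal is therefore stationary.

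Put $y(\sigma)=N^{-1}\sum_{i\in B}\sigma_i$. If $f\ge q$ then $y\ge\delta-V$. When both $y(\sigma)$ and $y(\tau)$ are at least $\delta-V$, reversing all opinions in $B$ in both configurations raises $\mathcal E$ by at least $4[H(\delta-V)-sM-\Phi]\ge4\eta$. The reversal is injective, so this event has probability at most $e^{-4N\eta/T}$. Since $\pi$ is ferromagnetic, increasing events are positively correlated by the FKG inequality \cite{fkg}. Thus $\pi(y(\sigma)\ge\delta-V)\le e^{-2N\eta/T}$. By monotonicity, the society started from $\sigma\equiv-1$ lies below the stationary one at all times.
\end{proof}

We shall choose $B$ as the outside of a ball around the leader. The key fact is that interactions cannot, on average, span many scales of distance from the leader. Put $z_i=\frac12\ln g_i$.

\begin{lemma}\label{hardy}
On every network, and for all weights $\mu_i\ge0$,
\begin{equation}
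\sum_{i,j}\mu_i\mu_jW_{ij}\,|z_i-z_j|\le\Lambda Z .
\end{equation}
\end{lemma}

\begin{proof}
As for the classical inequalities of Hardy and Hilbert, logarithmic variables turn the estimate into one about convolutions. Write $u=|z_i-z_j|$, $a_i=\mu_i\sqrt{g_i}$ and $W^\circ_{ij}=\sqrt{g_ig_j}\,\varphi_{ij}$. The inequalities $|d_{iL}-d_{jL}|\le d_{ij}\le d_{iL}+d_{jL}$ and the definition of $W^\circ_{ii}$ give
\begin{equation}\label{two}
[2\cosh(u/\alpha)]^{-\alpha}\le\varphi_{ij}\le[2\sinh(u/\alpha)]^{-\alpha}.
\end{equation}
We must show that $\sum a_ia_j(\Lambda-u)\varphi_{ij}\ge0$. We use the fact that $\sum a_ia_jP(|z_i-z_j|)\ge0$ whenever $P(|z|)$ has a nonnegative Fourier transform.

Consider general $\alpha$. For $u>2\alpha$, the upper bound in (\ref{two}) and $xe^{-x/2}\le2/e$ give
\[
(u-2\alpha)\varphi_{ij}\le\frac{(u-2\alpha)e^{-u}}{(1-e^{-4})^{\alpha}}
\le\frac2e\,\frac{e^{-u/2}}{[e(1-e^{-4})]^{\alpha}}\le\frac2e\,2^{-\alpha}e^{-u/2}.
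\]
For $u\le2\alpha$ the final bound is trivial. The transform of $2e^{-|z|}-e^{-|z|/2}$ is $4/(1+\nu^2)-4/(1+4\nu^2)\ge0$. Also $2^{-\alpha}e^{-u}\le\varphi_{ij}$. Therefore
\[
\sum a_ia_j(u-2\alpha)\varphi_{ij}\le\frac4e\sum a_ia_j2^{-\alpha}e^{-u}\le\frac4eZ\le\frac32Z .
\]

Now let $\alpha=1$ and $\Lambda=5/4$. We have the identities
\[
\frac1{2\cosh u}=e^{-u}-\frac{e^{-2u}}{2\cosh u},\qquad
\frac1{2\sinh u}=e^{-u}+\frac{e^{-2u}}{2\sinh u}.
\]
For $u\le\Lambda$ we have $(\Lambda-u)/(2\cosh u)\le\frac58(1-\frac45u)\le\frac58e^{-u/2}$. For $u>\Lambda$,
\[
\frac{u-\Lambda}{2\sinh u}\le\frac{(2/e)\,e^{-5/8}}{1-e^{-5/2}}\,e^{-u/2}\le\frac58e^{-u/2}.
\]
Using the lower bound in (\ref{two}) for $u\le\Lambda$ and the upper bound otherwise, we obtain
\[
(\Lambda-u)\varphi_{ij}\ge P(u):=\Big(\frac54-u\Big)e^{-u}-\frac58e^{-5u/2}.
\]
The transform of $P(|z|)$ is
\[
\frac{1+9\nu^2}{2(1+\nu^2)^2}-\frac{25}{2(25+4\nu^2)}
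=\frac{\nu^2(179+11\nu^2)}{2(1+\nu^2)^2(25+4\nu^2)}\ge0. \qedhere
\]
\end{proof}

We can now prove (b). By monotonicity we may take $s>0$. Let $U(y)=\sum_{g_i>y}\mu_i$. By (\ref{tri}),
\[
\int_0^\infty U(y)^2dy=\sum_{i,j}\mu_i\mu_j\min(g_i,g_j)\le2^\alpha Z=:\gamma^2 .
\]
Consider the nested sets $B_z=\{i:z_i\le z\}$. Monotonicity of $U$ and the Cauchy--Schwarz inequality give
\[
V(B_z)=U(e^{2z})\le\gamma e^{-z},\qquad
M(B_z)\le\int_0^{e^{2z}}U(y)\,dy\le\gamma e^{z}.
\]
A pair $i,j$ is separated by $B_z$ for an interval of $z$ of length $|z_i-z_j|$. Hence Lemma~\ref{hardy} gives $\int\Phi(B_z)\,dz\le\Lambda Z/2$.

Let $z$ range over the interval on which $2^{\alpha/2}/\delta\le e^z\le2^{-\alpha/2}\delta H/s$. Its length is $\Delta=\ln(2^{-\alpha}\delta^2H/s)$. If $s$ is below the right side of (\ref{lower}), then $\Delta>2+\Lambda/(2\delta H)$. The integrals of $sM$ and of $HV$ over this interval are each at most $\sqrt Z\,\delta H$. So for some $z$,
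\[
sM+\Phi+HV\le\frac{\Lambda Z/2+2\sqrt Z\,\delta H}{\Delta}.
\]
At $Z=1$ the right side is strictly less than $\delta H$. Since $Z\to1$ uniformly over networks, Lemma~\ref{cut} applies with a fixed $\eta>0$. This proves (b).

\subsection{Weak external influence: a cascade on a tree}

To prove (c), label the agents by $x$, uniform in $[1,R]$, and place agent $x$ in a broom at distance $\rho=x^{2/\alpha}$ from the leader. We first compute in the continuum. With $\varphi(u)=[2\cosh(u/\alpha)]^{-\alpha}$, the immediacies are
\[
m(x,L)=\frac1{x^2},\qquad m(x,y)=\frac{\varphi(\ln(x/y))}{xy}.
\]
Let $Q(u)=\int_u^\infty\varphi$. The function $e^u\varphi(u)$ is increasing and at most 1, so $Q(0)e^{-u}\le Q(u)\le e^{-u}$ for $u\ge0$. Integration in logarithmic variables gives
\begin{equation}\label{mbar}
\bar m\le\frac{2Q(0)\ln R}{(R-1)^2}.
\end{equation}

Suppose that all agents $y<x$ support the leader and all others oppose. Their impact on $x$, before division by $\bar m$, is
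\[
\int_1^R\sgn(x-y)\,m(x,y)\frac{dy}{R-1}
=\frac{Q(\ln(R/x))-Q(\ln x)}{(R-1)x}
\ge\frac1{R-1}\Big(\frac{Q(0)}R-\frac1{x^2}\Big).
\]
A leader of strength $s_R=1/(R-1)$ cancels the negative term exactly. By (\ref{mbar}), the rescaled impact of the leader and the agents together is then, for every $x$, at least
\begin{equation}
H_R=\frac{R-1}{2R\ln R}.
\end{equation}

Now divide $[1,R]$ into $n$ equal intervals, and choose a rational $\rho_k$ among the values of $x^{2/\alpha}$ on the $k$th. The immediacies are continuous, so the Riemann sums converge uniformly. For any $H'<H_R$ and large $n$ we obtain a broom with
\begin{equation}\label{chain}
s_Rg_k+\sum_{l<k}p_lW_{kl}-\sum_{l\ge k}p_lW_{kl}>H'\qquad(k=1,\dots,n).
\end{equation}
At $T=0$ and $H\le H'$, Lemma~\ref{lln} and induction show that after $k$ steps the first $k$ classes support the leader, up to $o(N)$ agents. After $n$ steps $f\to1$.

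Setting $R=1+1/s$, we conclude that a leader of strength $s$ wins whenever
\begin{equation}
\frac1{2H}>(1+s)\ln\Big(1+\frac1s\Big).
\end{equation}
For $s\le1/4$ the right side is less than $\ln(2/s)$, because $\ln(1+s)+s\ln(1+1/s)$ is increasing and is below $\ln2$ at $s=1/4$. The choice $s=2e^{-1/(2H)}$ proves (c).

For example, at $H=0.05$ a strength of $10^{-4}$ suffices. At the hub of the AB network, with $\alpha=1$, the threshold is $0.525$.

\subsection{The cascade in the presence of noise}

To prove (d) we let the cascade involve only a small \emph{staff}, which tips the balance in a large \emph{crowd}. Choose $\delta'\in(\delta,x^*(T))$ and $\epsilon\in(0,1/4)$ such that
\begin{equation}\label{eps}
\tanh[(1-2\epsilon)\delta'/T]>\delta'.
\end{equation}
The constant $c_0$ is fixed below, and $H$ is then taken small.

The staff is a fraction $p=4H$ of the society. It consists of the classes of the broom (\ref{chain}), with $R=e^{c_0/H}$ and $H'=1/(4\ln R)$. Let $m_c$ be the mean immediacy within the staff. By (\ref{mbar}), $m_c\le3\ln R/(R-1)^2$ for large $n$. The crowd is one further class, of fraction $1-p$, at a distance $\rho_0$ chosen so that
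\[
p^2m_c/\epsilon\le(2\rho_0)^{-\alpha}\le2p^2m_c/\epsilon .
\]
Then $(2\rho_0)^{-\alpha}=O(H)R^{-2}$, so $\rho_0$ exceeds every other $\rho_k$. If $\omega$ is the value of $W$ within the crowd, the values between crowd and staff lie in $[\omega,2^\alpha\omega]$.

The pairs within the staff contribute a share $\beta=p^2m_c/\bar m\in[\epsilon\omega/2,\epsilon\omega]$ of $\bar m$. The normalization of $W$ reads $1=\omega(1+O(H))+\beta$. For small $H$ it follows that
\[
\omega\le1,\qquad(1-p)\omega\ge1-2\epsilon>1/2,\qquad\beta\ge\epsilon/4 .
\]
Give the leader the strength $s=ps_R$, which is at most $e^{-c_0/H}$ for small $H$. In the new normalization the left side of (\ref{chain}) is multiplied by $\beta/p$. So every staff class satisfies
\begin{equation}\label{flow}
sg_k+\sum_{l\in\text{staff}}p_lW_{kl}\sgn(k-l)\ge\frac{\beta H'}p\ge J:=\frac{\epsilon}{64c_0}.
\end{equation}

We work in the stationary measure (\ref{pair}). On a broom the $g_i$ are bounded, so replacing $W_{ij}$ and $g_i$ by their class values changes $\mathcal E$ by $o(1)$, uniformly in the configurations.

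\emph{The staff supports the leader.} Let $B$ and $B'$ be the sets of opponents in the staff in $\sigma$ and in $\tau$, and turn all of them into supporters. The interaction within the staff increases by
\[
\frac2{N^2}\sum_{i,j}W_{ij}\,|1_B(i)-1_{B'}(j)|
\ge\frac2{N^2}\sum_{i,j}W_{ij}\sgn(k(i)-k(j))\,[1_B(i)-1_{B'}(j)],
\]
where the sums are over the staff. By antisymmetry of the sign and (\ref{flow}), $\mathcal E$ increases in total by at least
\[
2(J-H-2^\alpha)(|B|+|B'|)/N-o(1).
\]
Here $2^\alpha$ bounds the impact of the crowd. Put $\theta=1/[4(1+2^\alpha)]$, and fix $c_0$ so small that $(J-1-2^\alpha)\theta>T\ln2$. There are at most $4^{pN+o(N)}$ choices of $(B,B')$. Hence $\pi(|B|+|B'|\ge\theta pN)\to0$.

\emph{The crowd follows.} Outside this exceptional event, the staff, the leader and the external influence together exert on the crowd an impact of at least
\[
p\omega[1-(1+2^\alpha)\theta]-H\ge H/2,
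\]
in each of the two configurations. Let $X$ and $X'$ be the mean opinions of the crowd in $\sigma$ and $\tau$. If both are at most $-H/4$, reversing the crowd in both configurations raises $\mathcal E$ by at least $(1-p)H^2/2-o(1)$. So this event has vanishing probability, and by the FKG inequality $\pi(X\le-H/4)\to0$.

Run the stationary dynamics for a fixed number of steps. With probability tending to one the staff remains supportive throughout, and Lemma~\ref{lln} gives
\[
X(t+1)\ge\tanh\frac{(1-p)\omega X(t)+H/2}{T}-o(1).
\]
Starting above $-H/4$, the first step makes $X$ positive. By (\ref{eps}) and concavity, the map on the right exceeds the identity on $[0,\delta']$ by a positive margin. Thus $X>\delta'$ after a bounded number of steps, and by stationarity $\pi(X>\delta')\to1$. The mean opinion of the society is then at least $(1-p)\delta'-p-o(1)$, which exceeds $\delta$ for small $H$.

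For each $N$ the dynamics is a finite Markov chain with positive transition probabilities, so it converges to its stationary measure. Taking $t_N$ large enough proves (d).

\subsection{The ring and the lattices}

Lemma~\ref{cut} also gives the order of the threshold on the NN ring and on undiluted periodic lattices. Assume that $T=0$ or that the strengths are equal, fix $H$, and put
\begin{equation}
\Gamma_N=\begin{cases}1&\alpha<D,\\ \ln N&\alpha=D,\\ N^{\alpha/D-1}&\alpha>D.\end{cases}
\end{equation}
There are constants $c_1,c_2>0$ such that the leader does not win if $s\le c_1\Gamma_N$, and wins in one step if $s\ge c_2\Gamma_N$.

To see this, let $\ell$ be the side of the lattice. Then $N\bar m$ is of order $\sum_{r\le\ell}r^{D-1-\alpha}$, so $\min_ig_i$ is of order $1/\Gamma_N$. The sums $\sum_j\mu_jW_{ij}$ are bounded, which gives the upper bound.

For $\alpha<D$ the lower bound follows from (b). For $\alpha\ge D$ let $B$ be the outside of a cube centred at the leader, containing about $\delta N/5$ agents. Then $V\le\delta/2$ and $M=O(1/\Gamma_N)$. A fraction $O(r/\ell)$ of the pairs at distance $r$ cross the boundary of the cube, so
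\[
\Phi=O\Bigg(\frac{\sum_{r\le\ell}r^{D-\alpha}}{\ell\sum_{r\le\ell}r^{D-1-\alpha}}\Bigg)\to0 .
\]
Lemma~\ref{cut} therefore applies when $c_1$ is small.

It was suggested in \cite{sob} that larger lattices in two and three dimensions would show a weakened form of the ring's resistance. As far as the required strength is concerned, this is so exactly when $\alpha\ge D$. At $\alpha=1$ the strength grows logarithmically on the ring and stays bounded on both lattices.

\medskip

Taken together, the results show what topology can and cannot do for a leader. Against strong external influence, the hub of a scale-free network is within a factor $q^2$ of the best position in any network. Against weak influence it is far from the best, since a society arranged over many scales of distance can be turned by an exponentially weaker leader.

Some limitations remain. The limit $N\to\infty$ is taken before $H\to0$, and the trees must be very large when $H$ is small. Part (d) concerns the stationary state and gives no bound on the waiting time. We have not proved (b) when noise and unequal strengths are present together, because the reversible measure (\ref{pair}) is then unavailable. Finally, the exact constant in the exponent is open; for $\alpha=1$, $T=0$ and $q\to1$, Equation~(\ref{window}) confines it between $1/2$ and $5/8$.

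\end{document}
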